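\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\G{\mathcal G}
\def\g{\mathfrak g}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}

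\title{When being a higher rank lattice is a first order property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the centerless non-uniform higher rank arithmetic groups are exactly the finitely generated models of one first order sentence. We prove the same for the irreducible lattices, uniform or not, in any given adjoint higher rank group that has a $p$-adic factor or a real factor with two non-conjugate Cartan subgroups. All these lattices are bi-interpretable with $\Z$, including many for which the congruence subgroup problem is open.
\end{abstract}

\section{Introduction}

Avni and Meiri studied the model theory of a single higher rank lattice in \cite{AM1}, and that of a family of lattices in \cite{AM2}. The second paper poses the following.

\begin{conjecture}\label{conj}
The higher rank arithmetic groups are exactly the finitely generated models of some sentence in the language of groups.
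\end{conjecture}

We fix the meaning of the term. Let $K$ be a number field, $S$ a finite set of places containing the archimedean ones, and $G$ a connected, adjoint, absolutely simple $K$-group with $\sum_{v\in S}\rank_{K_v}G\ge2$. A \emph{higher rank arithmetic group} is a subgroup $\Gamma\subseteq G(K)$ commensurable with $G(O_S)$. It is centerless, and it is \emph{non-uniform} if $G$ is isotropic over $K$.

The main theorem of \cite{AM2} is that the groups $\PSL_d(O_S)$, $d\ge3$, are bi-interpretable with $\Z$ by a single set of formulas. A sentence describing this family follows. That paper also announces a result for a larger, unspecified class; we know of no version in print. For a single group, first order rigidity of non-uniform lattices is proved in \cite{ALM}. Bi-interpretability with $\Z$ is proved in \cite{AM1} for centerless non-uniform lattices and for certain uniform orthogonal ones in at least 9 variables, and is conjectured there for all higher rank lattices. See \cite{AM3} for orthogonal groups with a center, under GRH, and \cite{SM,ST,BG} for Chevalley groups of a fixed type.

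Our first theorem extends the main theorem of \cite{AM2} to all types, all $K$-forms that are isotropic, and all groups in each commensurability class.

\begin{theorem}\label{thm:A}
The class of higher rank arithmetic groups satisfying one of the following conditions is bi-interpretable with $\Z$.
\begin{enumerate}
\item $\Gamma$ is non-uniform.
\item $G$ is the adjoint group of $\SU(V,h)$, where $h$ is a non-degenerate hermitian or skew-hermitian form over a division algebra of degree $d$, and $\rank_{K_v}G\ge25d$ for some $v\in S$.
\end{enumerate}
\end{theorem}

See Definition \ref{def:logic} for bi-interpretability of a class. Condition 2 covers all groups of types $B$, $C$, $D$ that have rank at least 50 at some place of $S$. Our second theorem treats uniform lattices of every type.

\begin{theorem}\label{thm:B}
Let $\G=\prod G_i(k_i)$ be a finite product of total rank at least 2, where $k_i$ is a local field of characteristic zero and $G_i$ is an isotropic, adjoint, absolutely simple $k_i$-group. Assume that, for some $i$, either $k_i$ is non-archimedean, or $k_i=\R$ and $\Lie G_i$ is not one of
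\[
\mathfrak{so}(2n+1,1),\qquad \mathfrak{sl}_n(\mathbb H),\qquad \mathfrak e_{6(-26)}.
\]
Then the class of finitely generated irreducible lattices in $\G$ is bi-interpretable with $\Z$.
\end{theorem}

This applies to the cocompact lattices in $\PGL_3(\R)$, in $\PGL_2(\R)^2$ and in $\PGL_2(\Q_p)\times\PGL_2(\Q_q)$. The proof uses neither the congruence subgroup property nor any bound on widths.

\begin{corollary}\label{cor}
Let $\mathcal C$ be the class of non-uniform higher rank arithmetic groups, the class in Theorem \ref{thm:A}, or a class as in Theorem \ref{thm:B}. There is a sentence whose finitely generated models are, up to isomorphism, exactly the groups in $\mathcal C$. Moreover, each $\Gamma\in\mathcal C$ is the only finitely generated model of some sentence, and one formula defines all finitely generated subgroups of all groups in $\mathcal C$.
\end{corollary}

We do not prove Conjecture \ref{conj} in full. The sentence obtained from Theorem \ref{thm:B} depends on $\G$, and some uniform lattices, such as those in $\PGL_2(\C)^2$ or $\PGL_3(\C)$, are covered by neither theorem. The proof of Theorem \ref{thm:B} exploits the fact that the rank of the centralizer of a regular element depends on the element. In these lattices it does not.

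Several ideas are borrowed. Recovering an element from spectra on a product of tori is the strategy of \cite{AM2}, and Lemma \ref{lem:sentence} adapts an argument of Khelif \cite{Kh,Ni}. The congruence $(s^n-1)/(s-1)\equiv n \pmod{s-1}$ is used as in work on Hilbert's tenth problem \cite{De}. Section \ref{ss:classical} is in the spirit of O'Meara's method of residual spaces \cite{OM}, and Claim \ref{cl:nbhd} is in the spirit of \cite{AMS}. The trace identity in Claim \ref{cl:trace} is Razmyslov's \cite{Ra}.

\section{Model theory preliminaries}

\begin{definition}\label{def:logic}
Let $\mathcal C$ be a class of groups. A subset, function or interpretation, given in each $\Gamma\in\mathcal C$, is \emph{definable} if it is defined by formulas that do not depend on $\Gamma$, with parameters that may. A quantity is \emph{bounded} if it has a bound independent of $\Gamma$. The class is \emph{bi-interpretable with $\Z$} if there are definable interpretations of the ring $\Z$ in $\Gamma$ and of $\Gamma$ in $\Z$ such that both compositions are definably isomorphic to the identity.
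\end{definition}

This is the notion used for sequences in \cite{AM2}. Finitely many formulas can be merged using extra parameters, so we may split $\mathcal C$ into finitely many cases.

\begin{theorem}[Rumely \cite{Ru}]\label{thm:rumely}
There are formulas in the language of rings that define $\Z$ and the ring of integers in every number field.
\end{theorem}

Our groups are infinite, finitely generated, and have solvable word problem. For each of them, fix any bijection $\nu:\N\to\Gamma$ for which multiplication is computable. A \emph{table} of $\Gamma$ is the index of a program computing it. With a table as parameter, $\Gamma$ is interpreted in $\Z$. If $\Z$ is interpreted in $\Gamma$, we call $Y\subseteq\Gamma$ \emph{coded} if $Y$ and the map $\nu^{-1}:Y\to\Z$ are definable in $\Gamma$. Singletons are coded, and so are unions and products of two coded sets.

\begin{lemma}\label{lem:sep}
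Assume that $\Z$ is interpreted in the groups of $\mathcal C$.
\begin{enumerate}
\item If $R\subseteq\Gamma\times\Z^k$ is definable, with fibers $R_x\subseteq\Z^k$, then the set of $x$ such that $R_x\ne R_{x'}$ for all $x'\ne x$ is coded. The same holds if some factors $\Z$ are replaced by coded sets.
\item If $\Gamma$ is coded, then $\mathcal C$ is bi-interpretable with $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Composing the two interpretations gives a copy of $\Z$ inside $\Z$. Its isomorphism with $\Z$ is given by recursion on the successor function, so it is definable. This gives 2. It also shows that $R^*=\{(m,n)\mid(\nu(m),n)\in R\}$ is definable in $\Z$. For $x$ as in 1, we have $\nu(m)=x$ if and only if $R^*_m=R_x$.
\end{proof}

\begin{lemma}\label{lem:sentence}
Assume that the groups in $\mathcal C$ are coded, and that, up to isomorphism, they are the groups with a table in an arithmetical set $I$. Then they are the finitely generated models of one sentence.
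\end{lemma}

\begin{proof}
For a table $i$, let $F_i(m,n)$ be the largest code of a product of at most $n$ elements whose codes are at most $m$. This function is definable in $\N$. For $i\in I$ it is total and non-decreasing in $n$, it satisfies $F_i(m,1)=m$, and multiplication sends codes at most $F_i(m,n)$ and at most $m$ to a code at most $F_i(m,n+1)$.

Let $\varphi$ say that, for some parameters, our formulas define the non-negative part $M$ of a discretely ordered ring, a bijection from $M$ to the group, and an element $i\in M$, such that: $i$ satisfies the formula for $I$, the bijection carries the operation defined by $i$ to the group law, and $F_i$ has the listed properties. The groups in $\mathcal C$ satisfy $\varphi$.

Let $\Delta$ be a finitely generated model, and let $m\in M$ bound the codes of a finite symmetric generating set. Every code is at most $F_i(m,n)$ for some standard $n$. If $M$ had a non-standard element $n_0$, then $F_i(m,n_0)$ would bound $M$, which is absurd. So $M=\N$, $i\in I$, and $\Delta$ has table $i$.
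\end{proof}

\section{Notation}

\begin{enumerate}
\item $K,S,G,\Gamma$ are as in the introduction, $\g=\Lie G$, and $\mathbf G=\mathrm{Res}_{K/\Q}G$. We write $x^g=g^{-1}xg$. The set of complex eigenvalues of $\Ad(x)$, as a $\Q$-linear operator on $\g$, is $\spec(x)$.
\item We use the following facts from \cite{PR}. The group $G(K)$ commensurates $\Gamma$. By strong approximation, $\Gamma$ is Zariski dense in $\mathbf G$ and, for almost all $p$, its $p$-adic closure contains the image of the $\Z_p$-points of the simply connected cover. For a $K$-torus $T$, the rank of $T(O_S)$ is $\sum_{v\in S}\rank_{K_v}T-\rank_KT$, and $T(O_S)$ is cocompact in $\prod_{v\in S}T(K_v)$ if $T$ is $K$-anisotropic.
\item\label{n:red} The Zariski closure of an $S$-arithmetic subgroup of a (possibly disconnected) reductive $K$-group $M$ is reductive. Indeed, its identity component is normalized by $M^\circ(K)$, hence is normal in $M^\circ$.
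\item\label{n:PrR} By \cite[Theorem 2]{PrR}, some $t\in\Gamma$ generates a Zariski dense subgroup of a maximal torus of $\mathbf G$.
\end{enumerate}

\section{Lemmas on arithmetic groups}

\begin{lemma}\label{lem:spec}
Assume that $\Z$ is interpreted in $\Gamma$, and that $R\subseteq\Gamma\times\Z^k$ is a definable relation such that $R_x=R_{x'}$ implies $\spec(x)=\spec(x')$. Then $\Gamma$ is coded.
\end{lemma}

\begin{proof}
Let $t$ generate a dense subgroup of a maximal torus $\mathbf T\subseteq\mathbf G$, with root system $\Phi$. Suppose that $s$ commutes with $t$, so $s\in\mathbf T$, and that
\[
\spec(s)=\spec(t^n),\qquad \spec(st)=\spec(t^{n+1}).
\]
For $\alpha\in\Phi$ there are $\beta,\beta'\in\Phi\cup\{0\}$ with $\alpha(s)=\beta(t^n)$ and $\alpha(st)=\beta'(t^{n+1})$. A character is determined by its value at $t$, so $n\beta+\alpha=(n+1)\beta'$. For large $n$ this forces $\beta=\beta'=\alpha$, and hence $s=t^n$. By Lemma \ref{lem:sep}, some coded set $C\subseteq\mathbf T$ contains $t^n$ for all large $n$. It is Zariski dense in $\mathbf T$.

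Write $\g\otimes_\Q\C=\bigoplus\g_\sigma$ as a sum of simple ideals, and $\g_\sigma=\mathfrak t_\sigma\oplus\mathfrak r_\sigma$, where $\mathfrak r_\sigma$ is the sum of the root spaces. Choose $g\in\Gamma$ such that, for all $\sigma$, every matrix entry of $\Ad(g)$ between two root spaces of $\g_\sigma$ is non-zero, and $\mathfrak t_\sigma\cap\Ad(g)\mathfrak t_\sigma=0$. These are non-empty open conditions; the second holds outside the finitely many sets $N(\mathbf T)Z_{\mathbf G}(X)$, $0\ne X\in\mathfrak t_\sigma$. The span of $\Ad(C)$ contains the projections to the root spaces. So the span of $\Ad(CgC)$ contains each $\mathfrak r_\sigma\otimes\mathfrak r_\sigma$, where we identify $\End\g_\sigma=\g_\sigma\otimes\g_\sigma$ by the Killing form. Since $\mathfrak r_\sigma+\Ad(g)\mathfrak r_\sigma=\g_\sigma$, the coded set
\[
Y=\{1,g\}\,CgC\,\{1,g^{-1}\}
\]
spans $\prod_\sigma\End\g_\sigma$.

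Call $x$ very regular if $|\spec(x)|=|\Phi|+1$. This is a non-empty open condition, and under it $\spec(x)$ determines $\tr\Ad(x)$. Let $x\in\Gamma$ be such that $x,gx,g^2x$ are very regular. Then $yx$ is very regular for $y$ in a Zariski dense subset of $Y$. If $R_{yx}=R_{yx'}$ for all $y\in Y$, it follows that $\tr\Ad(yx)=\tr\Ad(yx')$ for all $y\in Y$, so $x=x'$. By Lemma \ref{lem:sep}, some coded set $Z$ contains the intersection of $\Gamma$ with a non-empty Zariski open set. Then $\Gamma=ZZ$ is coded.
\end{proof}

All our results will be deduced from the next criterion.

\begin{lemma}\label{lem:crit}
For each $\Gamma\in\mathcal C$, let $V$ be a finite dimensional $K$-vector space, and let $\Lambda\subseteq V$ be a subgroup such that $\Lambda[1/N]$ is a full $\Z[1/N]$-lattice for some $N$. Let $\mathcal D\subseteq G$ be a $K$-open set containing $1$, and $f:\mathcal D\to V$ a $K$-morphism with $f(1)=0$ and $df_1\ne0$. Assume that:
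\begin{enumerate}
\item[(a)] The ring $\Z$ and the module $\Lambda$, with its multiplication $\Z\times\Lambda\to\Lambda$, are interpreted in $\Gamma$. Thus so is $V=\Q\otimes\Lambda$.
\item[(b)] Some definable function $\Gamma\to V$ agrees with $f$ on $\Gamma\cap\mathcal D$.
\item[(c)] Every $1\ne y\in G(\overline K)$ has a conjugate in $\mathcal D$ at which $f$ is non-zero.
\end{enumerate}
Then $\Gamma$ is coded.
\end{lemma}

\begin{proof}
We restrict scalars to $\Q$, which preserves (c), and write $f$ also for the function in (b). Let $p$ be a prime larger than a constant $p_0(\Gamma)$, which will be a parameter. Congruences in $V$ are taken with respect to $\Lambda\otimes\Z_{(p)}$, and are definable uniformly in $p$. Let $\Gamma(p)$ be the kernel of reduction modulo $p$. We claim that
\[
\Gamma(p)=\{y\in\Gamma\mid f(y^g)\equiv0 \pmod p\text{ for all }g\in\Gamma\}.
\]
One inclusion is clear. Suppose $y\notin\Gamma(p)$. For large $p$, condition (c) holds over $\overline{\F}_p$. So the elements $g$ of the simply connected cover for which $y^g\in\mathcal D$ and $f(y^g)\ne0$ over $\overline{\F}_p$ form a non-empty open set. Its complement is given by equations whose degrees do not depend on $y$ or $p$. By the Lang--Weil estimates it has an $\F_p$-point, which lifts to $\Gamma$ by strong approximation. This proves the claim.

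Let $y\mapsto X_y$ be the surjection $\Gamma(p)\to\Gamma(p)/\Gamma(p^2)=\g/p\g$, for a fixed integral structure. Then $f(y)\equiv p\,df_1(X_y)\pmod{p^2}$. As $\g$ is an irreducible $\Q[\Gamma]$-module, finitely many of the maps $df_1\circ\Ad(g)$, $g\in\Gamma$, have trivial common kernel. The same is then true modulo $p$. Therefore $\lambda\in\Z$ is an eigenvalue of $\Ad(x)$ modulo $p$ if and only if there is $y\in\Gamma(p)$ such that
\[
(\exists g)\ f(y^g)\not\equiv0,\qquad(\forall g)\ f\big((xyx^{-1})^g\big)\equiv\lambda f(y^g)\pmod{p^2}.
\]
This is a definable relation $R(x,\lambda,p)$. Taking large primes that split completely in a suitable number field, we see that $R_x=R_{x'}$ implies $\spec(x)=\spec(x')$. Now apply Lemma \ref{lem:spec}.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

By Lemma \ref{lem:sep}, it is enough to verify the hypotheses of Lemma \ref{lem:crit}.

\subsection{Non-uniform groups}\label{ss:iso}

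Assume that $G$ is $K$-isotropic. We use two standard facts. A Levi subgroup acts faithfully on the Lie algebra of the unipotent radical of a proper parabolic, because $G$ is adjoint and simple. Every non-zero element of a relative root space $\g_\beta$ lies in an $\mathfrak{sl}_2$-triple with semisimple element $\beta^\vee$.

\begin{claim}
There are opposite maximal $K$-parabolics $P=LU$ and $Q$, with $L=P\cap Q$ and $U$ nilpotent of class at most 2, such that $\Gamma\cap U$, $\Gamma\cap P$ and $\Gamma\cap Q$ are definable.
\end{claim}

\begin{proof}
Let $\theta$ be the highest relative root. Its coroot grades $\g$ in degrees $-2,\dots,2$. Let $P_0=L_0U_0$ be the parabolic of non-negative degrees. Take $1\ne u\in\Gamma\cap\exp\g_\theta$, and put $C=\Cent_\Gamma(u)$. By $\mathfrak{sl}_2$-theory, $Z_G(u)=Z_{L_0}(u)U_0$, with $Z_{L_0}(u)$ reductive. We show that
\[
\Gamma\cap U_0=\{x\in C\mid[[x^a,x^b],x^c]=1\text{ for all }a,b,c\in C\}.
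\]
The left side is contained in the right side. If $x$ is in the right side, its normal closure $N$ in $C$ is nilpotent. By Fitting's theorem, so is $N(\Gamma\cap U_0)$. Thus $N$ acts unipotently on $\Lie U_0$, and its image in $L_0$ is unipotent. This image is normal in the image of $C$, whose Zariski closure is reductive by item \ref{n:red} of the notation. So it is trivial, and $x\in U_0$. It follows that $\Gamma\cap P_0=N_\Gamma(\Gamma\cap U_0)$ is definable too.

The parabolic $P_0$ is maximal, and we take $P=P_0$, unless the relative root system is $A_n$ with $n\ge2$. In that case let $P\supseteq P_0$ be the maximal parabolic of the first simple root $\alpha_1$. Its radical $U\subseteq U_0$ is abelian. Take $1\ne u_1\in\Gamma\cap\exp\g_{\alpha_1}$. By $\mathfrak{sl}_2$-theory, non-zero elements of $\g_\beta$ and $\g_\gamma$ have non-zero bracket whenever $\beta+\gamma$ is a root. So the $(\Gamma\cap P_0)$-conjugates of $u_1$ generate a subgroup of $U$ that meets each root group of $\alpha_1+\dots+\alpha_j$ non-trivially. For the same reason, their centralizer in $U_0$ is $U$. Hence $\Gamma\cap U$ and its normalizer $\Gamma\cap P$ are definable. The negative roots give $\Gamma\cap Q$ in the same way.
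\end{proof}

Let $V_1=U/[U,U]$. As $P$ is maximal, $V_1$ is a faithful $K$-irreducible $L$-module (see \cite{ABS}). In particular, either $U$ is abelian or $[U,U]=Z(U)$, so the image $\Lambda_1$ of $\Gamma\cap U$ in $V_1$ is interpreted in $\Gamma$.

The group $\Gamma\cap L$ is infinite. Indeed, either $[L,L]$ is isotropic at a place of $S$, or the central torus of $L$ has $S$-rank at least 2 and $K$-rank 1. Its Zariski closure is reductive, so it contains a semisimple element $t\ne1$ none of whose eigenvalues on $V_1$ is a non-trivial root of unity. Let $T$ be the center of $\Cent_{\Gamma\cap L}(t)$. It is definable, and by item \ref{n:red} of the notation its elements are semisimple. Put
\[
V'=(t-1)V_1\ne0,\qquad\Lambda'=(t-1)\Lambda_1,
\]
and let $E\subseteq\End_K(V')$ be the $\Q$-algebra generated by $T$. It is a product of number fields, and $t^m-1\in E^\times$ for all $m\ge1$. Call $\mu\in E$ \emph{admissible} if $\mu\Lambda'\subseteq\Lambda'$ and, for every $s\in T$, there is $s'\in T$ with
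\[
\big((s'-1)-\mu(s-1)\big)\Lambda'\subseteq(s-1)^2\Lambda'.
\]

\begin{claim}
The admissible elements form a ring $R$. The ring $R$ and its action on $\Lambda'$ are interpreted in $\Gamma$.
\end{claim}

\begin{proof}
Clearly $1\in R$. Suppose that $s_1,s_2$ witness the admissibility of $\mu_1,\mu_2$ at $s$. Then $(s_i-1)\Lambda'\subseteq(s-1)\Lambda'$, so $s_1s_2^{-1}$ is a witness for $\mu_1-\mu_2$ at $s$. A witness for $\mu_2$ at $s_1$ is a witness for $\mu_1\mu_2$ at $s$. So $R$ is a ring.

Fix $a\in\Lambda'$ with zero annihilator in $E$. For $a',b,b'\in\Lambda'$, let $\Psi(a',b,b')$ say that, for every $s\in T$, there is $s'\in T$ with
\[
(s'-1)a\equiv(s-1)a',\qquad(s'-1)b\equiv(s-1)b'\pmod{(s-1)^2\Lambda'}.
\]
If $\mu\in R$, then $\Psi(\mu a,b,\mu b)$ holds for all $b$. Conversely, assume $\Psi(a',b,b')$. Taking $s=t^m$ and dividing by $s-1$ gives
\[
(a',b')\in E\cdot(a,b)+(t^m-1)(\Lambda'\oplus\Lambda').
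\]
For some $N$, the $\Z[1/N]$-module $\Lambda'[1/N]$ is finitely generated. Fix a prime $p\nmid N$. Some $t^m$ is congruent to 1 modulo any given power of $p$. So the image of $(a',b')$ in $(V'\oplus V')/E(a,b)$ is infinitely $p$-divisible in a $\Z[1/N]$-lattice, and hence is zero.

Thus, if $\Psi(a',\cdot,\cdot)$ is total, it is the graph of the unique $\mu\in E$ with $\mu a=a'$. The admissibility of $\mu$ is then a first order condition on $a'$.
\end{proof}

Choose $0\ne\mu_0\in R$ lying in a simple factor of $R\otimes\Q$, and put
\[
\kappa=\mu_0(t-1),\qquad V=\kappa V_1,\qquad\Lambda=\kappa\Lambda_1.
\]
The ring $R$ acts on $\Lambda$ through a domain whose fraction field is a number field. By Theorem \ref{thm:rumely}, condition (a) holds. Let $\mathcal D=UQ$ be the big cell, and define $f_1(uq)=\bar u\in V_1$ and $f=\kappa f_1$. Clearly $f(1)=0$ and $df_1\neq0$ in the sense of Lemma \ref{lem:crit}, since the differential of $f$ at the identity is onto $V$.

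\begin{claim}
Conditions (b) and (c) hold.
\end{claim}

\begin{proof}
Let $y=uq\in\Gamma\cap\mathcal D$, so that $P\cap yQy^{-1}=uLu^{-1}$. If $s\in T$ and $b\in\Gamma\cap U$ satisfy $bs\in yQy^{-1}$, then $bs=usu^{-1}$, and therefore
\[
\kappa\bar b=(1-s)f(y).
\]
Since $u$ commensurates $\Gamma$, such a $b$ exists for $s=t^m$ with some $m\ge1$. As $1-t^m$ is invertible on $V$, these equations determine $f(y)$. This proves (b).

Let $C$ be a non-trivial conjugacy class of $G(\overline K)$. The closure of $CQ/Q$ in $G/Q$ is irreducible and $Q$-invariant, so it is a Schubert variety. It is not a point, because $C\not\subseteq Q$. Hence it contains the Schubert curve of some absolute simple root $\alpha$ outside $L$, and so contains $U_\alpha Q/Q$. As $f_1$ is non-zero on $U_\alpha\smallsetminus\{1\}$, it is non-zero at some $y\in C\cap\mathcal D$. The largest $L$-submodule of $V_1\otimes\overline K$ killed by $\kappa$ is defined over $K$, so it is zero. Thus $f(\ell y\ell^{-1})=\kappa\,\ell f_1(y)\ne0$ for some $\ell\in L(\overline K)$.
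\end{proof}

\subsection{Uniform classical groups}\label{ss:classical}

Assume that $G$ is $K$-anisotropic and satisfies condition 2 of the theorem. In this subsection $V$ is the space of the form $h$, $D$ is the division algebra, and $E$ is its center. Elements of $G(K)$ are similitudes of $h$ modulo $E^\times$, and all subspaces of $V$ are non-degenerate.

Call $W\subseteq V$ \emph{large} if $\dim_DW\ge6$ and $\SU(W)$ is $K_v$-isotropic. Then $\Gamma\cap\SU(W)$ is Zariski dense in $\SU(W)$. Passing to a subspace of codimension $m$ lowers the $K_v$-rank by at most $md$, so all subspaces of codimension at most 18 are large. By weak approximation, we can choose mutually orthogonal large subspaces $W_0,W_1,W_2$ of dimension 6.

Let $\Gamma_i$ be the group of elements of $\Gamma$ that act on $W_i$ by scalars from $E$. It is the centralizer of $\SU(W_i)$. It is definable, because two elements of $\Gamma$ generate a dense subgroup of $\SU(W_i)$ \cite{Ti}.

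\begin{claim}
For $m\le3$, the relation $gW_0\subseteq g_1W_{i_1}+\dots+g_mW_{i_m}$ between elements of $\Gamma$ is definable.
\end{claim}

\begin{proof}
Let $X$ be the sum on the right. Commutators of elements of $\bigcap_jg_j\Gamma_{i_j}g_j^{-1}$ act trivially on $X$. As $X^\perp$ is large, they generate a group whose closure contains $\SU(X^\perp)$. The fixed space of $\SU(X^\perp)$ is $X$. So $gW_0\subseteq X$ if and only if all these commutators lie in $g\Gamma_0g^{-1}$.
\end{proof}

For a line $\ell\subseteq W_0^\perp$, the space $W_0+\ell$ is large. So it equals $W_0+gW_0$ for some $g\in\Gamma\cap\SU(W_0+\ell)$. The points of $\P(W_0^\perp)=\P(V/W_0)$ are therefore the minimal spaces among the $W_0+gW_0\ne W_0$. By the claim, this projective space is interpreted in $\Gamma$, with collinearity.

The following subspaces of $V/W_0$ are definable: the image of $yW_1$, uniformly in $y\in\Gamma$; the image $Y$ of $W_1\oplus W_2$; and the image $Z$ of $(W_1\oplus W_2)^\perp$, whose points are those represented by elements of $\Gamma_1\cap\Gamma_2$. Using collinearity, the projection of $yW_1$ to $Y$ along $Z$ is definable.

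With a frame of the 12-dimensional space $Y$ as parameters, the von Staudt constructions interpret $D$ and define coordinates on $\P(Y)$. Let $y_{ij}:W_j\to W_i$ be the blocks of $y$, and let $\mathcal D$ be the open set where $y_{11}$ is invertible. For $y\in\Gamma\cap\mathcal D$, the projection of $yW_1$ is the graph of $y_{21}y_{11}^{-1}$. So the first entry $\phi(y)\in D$ of this matrix is definable. If $a,b$ generate $D$ over $E$, then $\ker\Trd=[a,D]+[b,D]$, since the orthogonal complement of the right side under the trace form is $E$. As $D=E\oplus\ker\Trd$, the function
\[
f(y)=\Trd\phi(y)\in E
\]
is definable. By Theorem \ref{thm:rumely}, conditions (a) and (b) hold with $\Lambda=O_E$.

We have $f=\lambda\circ\Phi$, where $\Phi(y)\in\Hom_D(W_1,W_1^\perp)$ is the map with graph $yW_1$, and $\lambda$ is a non-zero $K$-linear map. The differential of $\Phi$ at 1 is onto, so that of $f$ is non-zero.

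Finally, let $C$ be a conjugacy class of $G(\overline K)$. Its closure meets every maximal torus. Some maximal torus stabilizes $W_1$, as $\dim_DW_1$ is even, so $C$ meets $\mathcal D$. Suppose that $f$ vanishes on $C\cap\mathcal D$. The map $\Phi$ is equivariant under $\SU(W_1)\times\SU(W_1^\perp)$, which acts $K$-irreducibly on its target. So $\Phi$ vanishes on $C\cap\mathcal D$. Then $C$ stabilizes $W_1$, and $C=\{1\}$. This proves (c), and completes the proof of Theorem \ref{thm:A}. \qed

\section{Proof of Theorem \ref{thm:B}}

By Margulis's arithmeticity theorem \cite[Chapter IX]{Ma}, the lattices in question are the higher rank arithmetic groups for which $\G$ is the product of the non-compact $G(K_v)$, $v\in S$. By \S\ref{ss:iso}, we may assume that $G$ is $K$-anisotropic. Then all elements of $\Gamma$ are semisimple. Let $r$ be the rank of $\G$, and let $G(k)$ be the factor singled out by the hypothesis. Formulas may now depend on $\G$.

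We first define a topology, using the ranks of centralizers. From it we recover the traces of elements, and then the field $K$.

\subsection{The setting}

Fix a maximal split torus and simple relative roots in each factor. For each of the $r$ simple roots $\beta$, let $W_\beta$ be an irreducible representation of the corresponding factor, containing a line $\ell_\beta$ whose stabilizer is the maximal parabolic $P_\beta$. An operator is \emph{proximal} if it has a unique eigenvalue of maximal absolute value, and this eigenvalue is simple and non-zero.

For a simple root $\alpha$ of $G(k)$, let $L$ be the standard Levi subgroup whose only simple root is $\alpha$. Put $W=W_\alpha$, let $W^+$ be the span of $L\ell_\alpha$, and let $e$ be the projection to $W^+$ along the other weight spaces. The image of $L$ in $\PGL(W^+)$ is an adjoint $k$-simple group of rank one.

We choose $\alpha$ so that this group has an anisotropic maximal torus. If $k$ is non-archimedean, any $\alpha$ will do \cite[Theorem 6.21]{PR}. If $k=\R$, the only rank one algebras without a compact Cartan subalgebra are the $\mathfrak{so}(2n+1,1)$, whose root multiplicity is even. The algebras excluded in the theorem are exactly the non-compact absolutely simple ones with all restricted root multiplicities even \cite[Chapter X]{He}. So a suitable $\alpha$ exists.

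Let $H$ be the image of $L(k)$ in $\PGL(W^+)$. We write $H^+$ and $\G^+$ for the subgroups generated by unipotents; they are open and of finite index. Let $\overline G$ be the closure of $G(k)$ in $\P\End W$. We view $H$ as a subset of $\overline G$ via $h\mapsto he$, so its identity is $e$. Put $\mathcal B=G(k)\ell_\alpha\subseteq\P W$. The following facts are standard consequences of the Cartan, Bruhat and Jordan decompositions; see \cite[Chapters 6 and 8]{BQ}.

\begin{enumerate}
\item[(P1)] If $g\in\G$ is proximal on every $W_\beta$, then in each factor the algebraic centralizer of $g$ has a maximal split torus in its center.
\item[(P2)] If $g\in G(k)$ centralizes a maximal split torus, then it has an eigenline in $\mathcal B$ whose eigenvalue has maximal absolute value.
\item[(P3)] The set $\partial H=\mathcal B\cap\P W^+$ is the flag variety of $H$. The closure $\overline H$ of $H$ consists of $H$ and the rank one operators $\eta\otimes\eta'^*$ with $\eta,\eta'\in\partial H$. Here the covector $\eta'^*$ vanishes on $\eta'$ and on no other point of $\partial H$.
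\item[(P4)] For $\xi\in\overline G$, the operator $e\xi e$ is zero or lies in $\overline H$. On the big cell of $L$, it is the image of the Levi component.
\end{enumerate}

When $e\xi e\in H$, we denote it by $\pi(\xi)$. The map $\pi$ is continuous on its open domain, and $\pi(\xi e\xi')=\pi(\xi)\pi(\xi')$.

Call $\xi\in\overline G$ \emph{elliptic} if it has no eigenline as in (P2). Since $\mathcal B$ is compact, this is an open condition. By the choice of $\alpha$, some $f_0\in H^+$ has no fixed point on $\partial H$: take a regular element of an anisotropic maximal torus.

Let $\overline\G$ and $\overline\Gamma$ be the closures of $\G$ and $\Gamma$ in the compact space $\prod_\beta\P\End W_\beta$. Call a point of $\overline\G$ \emph{loxodromic} if all its components are proximal. This is also an open condition. Let $\mathbf e$ be the point whose $\alpha$-component is $e$ and whose other components $e_\beta$ are the weight projections to $\ell_\beta$.

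\subsection{Defining the topology}

\begin{claim}\label{cl:omega}
Some definable set $\Omega\subseteq\Gamma$ contains all loxodromic elements of $\Gamma$ and no elliptic element.
\end{claim}

\begin{proof}
The center $Z_g$ of $\Cent_\Gamma(g)$ is an $S$-arithmetic subgroup of a diagonalizable group, up to finite index. So it is finitely generated, and its rank and its 2-torsion $Z_g[2]$ are bounded. Let $\Omega$ be the set of $g$ with $\rank Z_g\ge r$. This condition reads $[Z_g:Z_g^2]\ge2^r|Z_g[2]|$, so $\Omega$ is definable.

If $g$ is loxodromic, then by (P1) the central torus of $Z_G(g)$ has $S$-rank $r$, so $g\in\Omega$. If $g\in\Omega$, then the closure of $Z_g$ has $S$-rank $r$, so it contains a maximal $k$-split torus. By (P2), $g$ is not elliptic.
\end{proof}

\begin{claim}\label{cl:mix}
$\G^+\mathbf e\,\G^+\subseteq\overline\Gamma$. In particular, every $h\in H^+$ is a limit in $\overline G$ of elements of $\Gamma$.
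\end{claim}

\begin{proof}
Choose $a\in\G^+$ in the split torus, with $\alpha(a)=1$ and $|\beta(a)|>1$ for the other simple roots. Then $a^n\to\mathbf e$, and $a^n$ leaves compact subsets of $\G$ because $r\ge2$. The lattice is irreducible, so the action of $\G^+$ on $\G^+/(\Gamma\cap\G^+)$ is mixing \cite{HM}. Hence, for $x,y\in\G^+$ and any identity neighborhood $\mathcal V$, the set $\mathcal Vxa^ny\mathcal V$ meets $\Gamma$ for all large $n$.
\end{proof}

\begin{claim}\label{cl:nbhd}
For every neighborhood $\mathcal N$ of $e$ in $\overline G$, there are an open neighborhood $\mathcal N'$ of $e$ and a definable set $X$ with $\Gamma\cap\mathcal N'\subseteq X\subseteq\mathcal N$.
\end{claim}

\begin{proof}
Let $\xi\in\overline\G$ with $\xi_\alpha\ne e$. We will find $\zeta\in\G^+\mathbf e\,\G^+$ such that $\xi\zeta$ is loxodromic and $e\zeta_\alpha$ is elliptic.

First, the operators $ey\xi_\alpha xe$ and $eyexe$ are not proportional for generic $x,y\in G$. Otherwise their ratio is a rational function $c(y,x)$. In the variable $x$, it is right invariant under $L$, which commutes with $e$. It is also right invariant under $P_\alpha$, as one sees by applying both operators to $\ell_\alpha$. These groups generate $G$, so $c$ does not depend on $x$. By the dual argument it does not depend on $y$. Thus $ey(\xi_\alpha-ce)xe=0$ for all $x,y$, and $\xi_\alpha=ce$ by irreducibility, a contradiction.

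So we can choose $x,y\in\G^+$ close to 1 with the following properties: $h_0=\pi(y)\pi(x)$ lies in $H^+$; the operator $z=ey\xi_\alpha xe$ is non-zero and not proportional to $h_0$; and the rank one operators $\xi_\beta xe_\beta y$, $\beta\ne\alpha$, have non-zero trace. By (P4), $z'=zh_0^{-1}$ lies in $\overline H\smallsetminus\{e\}$. By (P3), there is $\eta\in\partial H$ with $\eta^*(z'\eta)\ne0$.

Take a hyperbolic $b\in H^+$ with attracting point $\eta$. As $f_0$ moves the repelling point of $b$, we have $b^nf_0b^{-n}\to\eta\otimes\eta^*$. So, for large $n$, the element $f_1=b^nf_0b^{-n}$ has no fixed point on $\partial H$, and $z'f_1$ is proximal. Lift $h_0^{-1}f_1$ to $\tilde h\in L(k)\cap\G^+$, and put $\zeta=x\tilde h\,\mathbf e\,y$.

The operator $\xi_\alpha\zeta_\alpha$ has the same non-zero spectrum as $z'f_1$. The other components of $\xi\zeta$ are not affected by $\tilde h$, which fixes the lines $\ell_\beta$. So $\xi\zeta$ is loxodromic. The operator $e\zeta_\alpha$ has image $W^+$ and acts on it as a conjugate of $f_1$, so it is elliptic.

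By compactness, there are $\zeta_1,\dots,\zeta_m$ as above, depending only on $\G$ and $\mathcal N$, such that whenever $\xi_\alpha$ is outside the interior of $\mathcal N$, some $\xi\zeta_j$ is loxodromic. This remains true for $\gamma_j\in\Gamma$ close enough to $\zeta_j$, and such $\gamma_j$ exist by Claim \ref{cl:mix}. Moreover, $g\gamma_j$ is elliptic for all $g$ in some neighborhood $\mathcal N'$ of $e$. Take $X=\{g\in\Gamma\mid g\gamma_j\notin\Omega\text{ for all }j\}$.
\end{proof}

Let $\mathfrak h=\Lie H$. Fix a small compact neighborhood $\mathcal U$ of $e$ in $H$ on which the logarithm series converges. If $u$ and $huh^{-1}$ lie in $\mathcal U$, then $\log(huh^{-1})=\Ad(h)\log u$. Write $|u|=\|\log u\|$ and $\|h\|=\|\Ad h\|\ge1$. By Claim \ref{cl:mix}, there are boundedly many $g_j\in H^+\cap\pi(\Gamma)$ whose adjoint images span the same space as $\Ad(H)$. Since $\mathfrak h$ is irreducible, compactness of the unit spheres gives
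\begin{equation}\label{eq:norm}
\max_j\|\Ad(hg_j)Y\|\asymp\|h\|\,\|Y\|\qquad(h\in H,\ Y\in\mathfrak h).
\end{equation}

\begin{claim}\label{cl:basis}
After conjugating $\Gamma$ in $G(k)$, there is a definable family of subsets of $\Gamma$ such that each member contains all elements of $\Gamma$ near $e$, and each neighborhood of $e$ contains a member.
\end{claim}

\begin{proof}
Let $T_0\subseteq L$ be a maximal $k$-torus with anisotropic image in $\PGL(W^+)$. By weak approximation for maximal tori \cite[\S7.1]{PR}, we may assume after conjugation that $T_0$ comes from a $K$-torus $T$. As $\Gamma\cap T$ is cocompact in $\prod_{v\in S}T(K_v)$, it contains an element $t_0$ that expands all positive root spaces outside $L$. Then $e$ is the spectral projection of $t_0$ for the eigenvalues of maximal absolute value. So the definable group $A=\Cent_\Gamma(t_0)$ commutes with $e$. Since $\pi(t_0)$ lies in a compact group, $e$ is a limit of powers of $t_0$.

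Choose a compact neighborhood $\mathcal N$ of $e$ on which $\pi$ is defined, with $\pi(\mathcal N)^{-1}\pi(\mathcal N)\subseteq\mathcal U$. Let $\mathcal N'\subseteq\mathcal N$ and $X$ be given by Claim \ref{cl:nbhd}. Choose a compact neighborhood $\mathcal N_1\subseteq\mathcal N'$ such that $h_1^{-1}h_2h_1^{-1}\in\mathcal N'$ for all $h_1,h_2\in\pi(\mathcal N_1)$. Let $X_1\subseteq\mathcal N_1$ be given by Claim \ref{cl:nbhd}. For $s\in A\cap X_1$, put
\[
F_s=X_1\cap sXs.
\]
A sequence in $X_1$ that converges to a point of $H$ is eventually in $F_s$. In particular, $F_s$ contains all elements of $\Gamma$ near $e$. Conversely, if $s_n\to e$ and $t_n\in F_{s_n}$, then all limit points of $(t_n)$ lie in $e\mathcal Ne\subseteq H$. Write $\mathsf Qt\,\chi(t)$ for ``every $F_s$ contains an element satisfying $\chi$''. This holds if and only if $\chi$ holds along some sequence in $X_1$ that converges to a point of $H$.

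Call tuples $(x_j),(y_j)$ in $\Gamma$, indexed like the $g_j$, \emph{good} if $\mathsf Qt\bigwedge_j(x_jty_j\in X_1)$. For good tuples and $s\in A\cap X_1$, put
\[
N(s,x,y)=\Big\{g\in F_s\ \Big|\ \mathsf Qt\bigwedge_j\big(x_jty_j\in X_1\text{ and }x_jtgy_j\in X\big)\Big\}.
\]
Let $t_n\to\tau\in H$ witness goodness. Then $x_j\tau ey_j=x_j\tau y_j\in\mathcal N_1\subseteq\mathcal N'$. So, for $g$ near $e$, we have $x_jt_ngy_j\in\mathcal N'$ for large $n$. Thus $N(s,x,y)$ contains all elements of $\Gamma$ near $e$.

To obtain small members, fix $b\in H^+$ with $\|b\|$ large. By Claim \ref{cl:mix}, choose $x_j$ very close to $bg_j$ and $y_j$ very close to $(bg_j)^{-1}$. These tuples are good. Let $s_n\to e$, and let $h\in H$ be a limit of elements of $N(s_n,x,y)$. Passing to the limit, we get $\tau\in H$ with $x_j\tau y_j$ and $x_j\tau hy_j$ in $\mathcal N$ for all $j$. Applying $\pi$ gives $\pi(y_j)^{-1}h\,\pi(y_j)\in\mathcal U$, and also $h\in\mathcal U$. By \eqref{eq:norm}, $|h|=O(\|b\|^{-1})$. So $N(s_n,x,y)$ lies in any prescribed neighborhood of $e$, if first $b$ and then $n$ are large.
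\end{proof}

The phrase ``for all $t\in\Gamma$ close enough to $e$'' is now first order. We keep $A,X,\mathcal N,\mathcal N'$ from the last proof. Let $\Gamma^\circ$ be the set of $x\in\Gamma$ at which $\pi$ is defined.

\begin{claim}\label{cl:test}
The set $\Gamma^\circ$ is definable. For every group word $w$, some definable relation on $x_1,\dots,x_n\in\Gamma^\circ$ holds whenever $w(\pi(x_1),\dots,\pi(x_n))\in\mathcal N'$, and fails whenever $w(\pi(x_1),\dots,\pi(x_n))\notin\mathcal U$.
\end{claim}

\begin{proof}
For $x_i\in\Gamma^\circ$ we have
\begin{equation}\label{eq:lim}
tx_1tx_2\cdots tx_nt\longrightarrow\pi(x_1)\cdots\pi(x_n)\qquad\text{as }t\to e.
\end{equation}
So the closure of $\pi(\Gamma^\circ)$ in $H$ is the set of points of $H$ that are limits of elements of $\Gamma$. It is a semigroup containing $H^+$, hence a group.

We claim that $x\in\Gamma^\circ$ if and only if there are $s\in A$ and $y\in\Gamma$ with $sxty\in X$ for all $t$ close to $e$. If $x\in\Gamma^\circ$, take $s$ near $e$ and $y$ near $\pi(x)^{-1}$. Conversely, the condition gives $sxey\in\mathcal N$. As $s$ commutes with $e$, this forces $exe$ to be invertible on $W^+$.

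For a positive word, use the relation ``the left side of \eqref{eq:lim} lies in $X$ for all $t$ close to $e$''. Replacing $X$ by the sets of Claim \ref{cl:basis} shows that the phrase ``for all $x'\in\Gamma^\circ$ with $\pi(x')\pi(x)$ close enough to $e$'' is first order. Such $x'$ exist, by the first paragraph. For a general word, replace each inverted variable $x_i^{-1}$ by $x_i'$, and quantify over $x_i'$ in this way.
\end{proof}

\subsection{Defining the field}

\begin{claim}\label{cl:linear}
For every non-commutative polynomial $q$ over $\Z$, the relation $q(\Ad\pi(x_1),\dots,\Ad\pi(x_n))=0$ on $\Gamma^\circ$ is definable.
\end{claim}

\begin{proof}
Write the left side as $\Sigma=\sum\epsilon_i\Ad(w_i)$, where $\epsilon_i=\pm1$ and the $w_i$ are words in the $\pi(x_j)$. Below, $h,h_0,u$ range over $\pi(\Gamma^\circ)$. For a word value $u'$, write $u'\in B_m(h)$ if $u'$ and its conjugates by all the elements $hg_{j_1}hg_{j_2}\cdots hg_{j_m}$ pass the test of Claim \ref{cl:test}. Iterating \eqref{eq:norm}, there are $c,C>0$ such that, for $m\le3$,
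\[
|u'|\le c\|h\|^{-m}\ \Longrightarrow\ u'\in B_m(h)\ \Longrightarrow\ |u'|\le C\|h\|^{-m}.
\]
Put $\omega(u)=\prod w_iu^{\epsilon_i}w_i^{-1}$. Then $\log\omega(u)=\Sigma\log u+O(|u|^2)$ as $u\to e$. We show that $\Sigma=0$ if and only if
\[
(\exists h_0)(\forall h)(\forall u)\quad u\in B_1(h_0)\cap B_2(h)\ \rightarrow\ \omega(u)\in B_3(h).
\]
If $\Sigma=0$, then $|\omega(u)|=O(|u|^2)=O(\|h_0\|^{-1/2}\|h\|^{-3})$, so any large $h_0$ works. If $\Sigma\ne0$ and $h_0$ is given, take $h$ large. By density, there is $u\in B_1(h_0)\cap B_2(h)$ with $\|\Sigma\log u\|\asymp|u|\asymp\|h\|^{-2}$. Then $\omega(u)\notin B_3(h)$.
\end{proof}

Let $\tau(x)\in K$ now denote the trace of the $K$-linear operator $\Ad(x)$ on $\g$.

\begin{claim}\label{cl:trace}
Every polynomial relation over $\Z$ between $\tau(x_1),\dots,\tau(x_n)$ is definable on $\Gamma$.
\end{claim}

\begin{proof}
Let $\rho$ be the adjoint action of $H$ on one simple factor of $\mathfrak h\otimes\overline k$, of dimension $d$. The factors are Galois conjugate, so Claim \ref{cl:linear} holds with $\rho$ in place of $\Ad$. Put $c(x)=\tr\rho(\pi(x))$.

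The Capelli polynomial $\sum_\sigma\mathrm{sgn}(\sigma)\,y_0z_{\sigma(1)}y_1\cdots z_{\sigma(d^2)}y_{d^2}$ is multilinear and is not an identity of $d\times d$ matrices. Since $\rho(\pi(\Gamma^\circ))$ spans the matrix algebra, it has a non-zero value at parameters from this set. If $F$ is multilinear and alternating in $z_1,\dots,z_{d^2}$, then
\[
\sum_iF(z_1,\dots,zz_i,\dots,z_{d^2})=d\,\tr(z)\,F(z_1,\dots,z_{d^2}),
\]
and the left side is again multilinear and alternating. Iterating and using Claim \ref{cl:linear}, all polynomial relations over $\Z$ between values of $c$ on $\Gamma^\circ$ are definable.

Identify $G_{\overline k}$ with the split group over $\Q$ so that the standard parabolic with Levi subgroup $L$ remains standard. By (P4), $c$ is a non-constant rational function over $\Q$, regular at 1, and it depends only on our choices for $\G$. We show that $\tau(x)$ lies in the subfield of $\Q(G\times G)$ generated by the functions $c(w(x,y))$, where $w$ runs over all words.

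Let $(x,y)$ be the generic point, and let $(x',y')$ be its image under an automorphism of $\overline{\Q(G\times G)}$ that fixes this subfield. Each pair generates a Zariski dense subgroup of $G$. The subgroup of $G\times G$ generated by $(x,x')$ and $(y,y')$ satisfies $c(g)=c(g')$, so it is not dense. By Goursat's lemma, its closure is the graph of an automorphism of $G$. Hence $\tau(x)=\tau(x')$, as required.

Thus $\tau(x)=R_1/R_2$, where $R_1,R_2$ are fixed integer polynomials in finitely many $c(w_j(x,y))$. Let $\Gamma'$ be the definable set of $x$ for which some $y\in\Gamma$ has all $w_j(x,y)\in\Gamma^\circ$ and $R_2\ne0$. The claim holds on $\Gamma'$, and $\Gamma'$ contains the intersection of $\Gamma$ with a non-empty Zariski open set.

For any $x\in\Gamma$, there are $\gamma_1,\dots,\gamma_m\in\Gamma$, $m=(\dim G)^2$, such that all $\gamma_i$, $\gamma_i\gamma_j$ and $x\gamma_i$ lie in $\Gamma'$ and the matrix $M=(\tau(\gamma_i\gamma_j))$ is invertible. For any such choice, the $\Ad(\gamma_i)$ form a basis of $\End_K\g$, and
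\[
\tau(x)=\sum_{i,j}\tau(x\gamma_i)(M^{-1})_{ij}\tau(\gamma_j).
\]
This extends the claim to all of $\Gamma$.
\end{proof}

\begin{claim}
The field $K$ is interpreted in $\Gamma$, in such a way that $\tau:\Gamma\to K$ is definable.
\end{claim}

\begin{proof}
By Claim \ref{cl:trace}, it is enough to show that every element of $K$ is obtained from values of $\tau$ by a bounded number of field operations. Call such elements \emph{reachable}; the bound will increase finitely many times.

Let $t\in\Gamma$ generate a dense subgroup of a maximal torus $T$, and let $p$ be the orthogonal projection of $\g$ onto $\Lie T$. For $g\in G(K)$, some $gt^mg^{-1}$ with $m\ge1$ lies in $\Gamma$. Let $z=\Ad(gt^mg^{-1})$, and let $q$ be its characteristic polynomial divided by $(X-1)^{\dim T}$. Then $\Ad(g)\,p\,\Ad(g)^{-1}=q(z)/q(1)$. So the regular function
\[
\phi(g)=\tr\big(p\,\Ad(g)\,p\,\Ad(g)^{-1}\big)
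\]
takes reachable values on $G(K)$. It is not constant: on a compact form of $G(\C)$, it equals $\dim T$ only on the normalizer of $T$.

Choose $g_0\in G(K)$ and a maximal $K$-torus $T'$ such that $d\phi_{g_0}$ is non-zero on $g_0\Lie T'$. The splitting field $K'$ of $T'$ has bounded degree over $K$. The tangent vectors at $0$ of the curves
\[
\gamma(\lambda)=N_{K'/K}\big(\beta^\vee(1+\lambda\theta)\big),\qquad\theta\in K',\ \beta^\vee\text{ a coroot},
\]
span $\Lie T'$. So, for one of these curves, $\psi(\lambda)=\phi(g_0\gamma(\lambda))$ is a non-constant rational function of bounded degree. Its values at all but at most one $\lambda\in K$ are reachable.

Fix $\lambda\in K$, and write $\psi(X+\lambda)$ in lowest terms, with monic denominator. Its coefficients are the unique solution of a linear system involving its values at boundedly many small integers, so they are reachable. Let $X^m+a(\lambda)X^{m-1}+\cdots$, with $m\ge1$, be the monic normalization of its numerator or denominator. Then $\lambda=(a(\lambda)-a(0))/m$ is reachable.
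\end{proof}

Choose $\gamma_1,\dots,\gamma_m\in\Gamma$ whose adjoint images form a basis of $\End_K\g$. The map $f(y)=(\tau(\gamma_iy)-\tau(\gamma_i))_i$ is a closed embedding of $G$ in $K^m$, and it is definable on $\Gamma$. By Theorem \ref{thm:rumely}, Lemma \ref{lem:crit} applies with $\Lambda=O_K^m$. So $\Gamma$ is coded, and Theorem \ref{thm:B} follows from Lemma \ref{lem:sep}. \qed

\section{Proof of Corollary \ref{cor}}

We have shown that the groups in each class are coded. A group in one of these classes is specified by finite data: the field $K$, the set $S$, the structure constants of $\g$, finitely many matrices generating $\Gamma$, and, in condition 2 of Theorem \ref{thm:A}, the algebra $D$ and the form $h$. A table can be computed from the data.

The requirements on the data are arithmetical. For commensurability with $G(O_S)$, one quantifies over finite lists of coset representatives. Conditions on ranks, and on isomorphism types over $K$ or $K_v$, concern the solvability of systems of polynomial equations. Over $K_v$, this can be tested in the field $K_v\cap\overline K$, which is uniformly interpretable in arithmetic, and over which each $G_i$ in Theorem \ref{thm:B} has a model.

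So Lemma \ref{lem:sentence} gives a sentence for each class. Applied to a single table, it gives a sentence for each group. Finally, the codes of the elements of a finitely generated subgroup form a recursively enumerable set, and one formula of arithmetic defines all such sets. \qed

\begin{thebibliography}{AMS}

\bibitem[AMS]{AMS} H. Abels, G. Margulis, G. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995).

\bibitem[ALM]{ALM} N. Avni, A. Lubotzky, C. Meiri, \emph{First order rigidity of non-uniform higher rank arithmetic groups}, Invent. Math. 217 (2019).

\bibitem[AM1]{AM1} N. Avni, C. Meiri, \emph{On the model theory of higher rank arithmetic groups}, arXiv:2008.01793.

\bibitem[AM2]{AM2} N. Avni, C. Meiri, \emph{Is being a higher rank lattice a first order property?}, arXiv:2010.07970.

\bibitem[AM3]{AM3} N. Avni, C. Meiri, \emph{Conjugacy width in uniform higher rank arithmetic groups of orthogonal type}, arXiv:2304.13173.

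\bibitem[ABS]{ABS} H. Azad, M. Barry, G. Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra 18 (1990).

\bibitem[BQ]{BQ} Y. Benoist, J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem[BG]{BG} E. Bunina, P. Gvozdevsky, \emph{Regular bi-interpretability and finite axiomatizability of Chevalley groups}, arXiv:2311.01954.

\bibitem[De]{De} J. Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}, Trans. Amer. Math. Soc. 242 (1978).

\bibitem[He]{He} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[HM]{HM} R. Howe, C. Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979).

\bibitem[Kh]{Kh} A. Khelif, \emph{Bi-interpr\'etabilit\'e et structures QFA: \'etude de groupes r\'esolubles et des anneaux commutatifs}, C. R. Math. Acad. Sci. Paris 345 (2007).

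\bibitem[Ma]{Ma} G. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Ni]{Ni} A. Nies, \emph{Describing groups}, Bull. Symbolic Logic 13 (2007).

\bibitem[OM]{OM} O. T. O'Meara, \emph{Lectures on linear groups}, Amer. Math. Soc., 1974.

\bibitem[PR]{PR} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[PrR]{PrR} G. Prasad, A. Rapinchuk, \emph{Existence of irreducible $\R$-regular elements in Zariski-dense subgroups}, Math. Res. Lett. 10 (2003).

\bibitem[Ra]{Ra} Yu. Razmyslov, \emph{Identities of algebras and their representations}, Amer. Math. Soc., 1994.

\bibitem[Ru]{Ru} R. Rumely, \emph{Undecidability and definability for the theory of global fields}, Trans. Amer. Math. Soc. 262 (1980), 195--217.

\bibitem[ST]{ST} D. Segal, K. Tent, \emph{Defining $R$ and $G(R)$}, arXiv:2004.13407.

\bibitem[SM]{SM} M. Sohrabi, A. Myasnikov, \emph{Bi-interpretability with $\Z$ and models of the complete elementary theories of $\SL_n(\mathcal O)$, $\mathrm T_n(\mathcal O)$ and $\mathrm{GL}_n(\mathcal O)$, $n\ge3$}, arXiv:2004.03585.

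\bibitem[Ti]{Ti} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972).

\end{thebibliography}

\end{document}
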